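# Invariant functions of elementary Reinhardt domains – a proof by the Schwarz–Pick lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formulas of Pflug and Zwonek for the invariant functions and pseudometrics of the elementary Reinhardt domains. Rational and irrational exponents are treated together, and no theory of extremal discs is needed.

## 0. Introduction

Holomorphically invariant functions can rarely be computed on a non-convex domain. The elementary Reinhardt domains $\{|z_1|^{\alpha_1}\cdots|z_n|^{\alpha_n}<1\}$ are a basic exception. Their Carathéodory pseudodistance, and for rational exponents their Green function, had been found by Jarnicki and Pflug when Pflug and Zwonek [PZ] completed the list. For later accounts, which also admit negative exponents, see [Z], [JP 1, Chapter 4] and [JP 2, Chapter 6].

The hard step in [PZ] is the lower bound for the Lempert function. There one proves that bounded geodesics exist, although the domain is not taut, and places them in a smooth bounded subdomain. One then describes them by theorems of Edigarian, Pang and Gentili, and compares the resulting candidates. Irrational exponents are reached by approximation. We know of no earlier proof that avoids the description of geodesics, though we have not been able to check the later accounts on this point.

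We replace all of these steps by one estimate, valid for every analytic disc and all positive exponents (Lemma 4). It follows from the Schwarz–Pick lemma and the convexity of $\sinh$. The upper bounds come from linear discs and one invariance property (Lemma 3).

The estimate belongs to the circle of Schwarz lemmas of Ahlfors [A] and Nehari [N]. For integer exponents it is the inequality that Rousseau [R, Theorem 3.9] obtained from Ahlfors' lemma in his work on orbifolds. We prove it directly and use none of these results. From [PZ] we keep the multiplication of discs by exponentials (compare also [JP 3]), the splitting off of Blaschke products, and the short arguments for the lower bound on the axes, the Kobayashi pseudodistance and the Green function.

## 1. Definitions, notations and main results

Let $E$ be the unit disc. For $a,b\in E$ and $v\in\mathbb C$ set
$$
m(a,b):=\frac{|a-b|}{|1-\bar ab|},\qquad p:=\tanh^{-1}m,\qquad \gamma_E(a;v):=\frac{|v|}{1-|a|^2}.
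$$
The Poincaré distance $p$ is the integrated form of $\gamma_E$. For a domain $D\subsetneq\mathbb C^n$, the *Lempert function*, the *Kobayashi–Royden pseudometric*, the *Green function* and the *Azukawa pseudometric* are
$$
\begin{aligned}
\tilde k_D^*(w,z)&:=\inf\{t\in(0,1):\exists\varphi\in\mathcal O(E,D),\ \varphi(0)=w,\ \varphi(t)=z\},\\
\kappa_D(w;X)&:=\inf\{t>0:\exists\varphi\in\mathcal O(E,D),\ \varphi(0)=w,\ t\varphi'(0)=X\},\\
g_D(w,z)&:=\sup\{u(z):u\text{ is admissible at }w\},\\
A_D(w;X)&:=\limsup_{0\ne\lambda\to0}g_D(w,w+\lambda X)/|\lambda|.
\end{aligned}
$$
Here $u:D\to[0,1)$ is *admissible at* $w$ if $\log u$ is plurisubharmonic (possibly $\equiv-\infty$) and $u(z)=O(\|z-w\|)$ near $w$. The *Kobayashi pseudodistance* $k_D$ is the largest pseudodistance below $\tilde k_D:=\tanh^{-1}\tilde k_D^*$, and $k_D^*:=\tanh k_D$.

Composition with automorphisms of $E$ shows that $\tilde k_D^*$ is symmetric and that, for $\varphi\in\mathcal O(E,D)$,
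$$
\tilde k_D^*(\varphi(a),\varphi(b))\le m(a,b),\qquad \kappa_D(\varphi(a);v\varphi'(a))\le\gamma_E(a;v).
$$
We also need the standard inequalities
$$
g_D(w,z)\le\tilde k_D^*(w,z)\le\frac{\|z-w\|}{\operatorname{dist}(w,\partial D)}.\tag{1}
$$
The first is the maximum principle for $\log u(\varphi(\lambda))-\log|\lambda|$, and the second comes from a linear disc.

For $\alpha\in(0,\infty)^n$, $n\ge2$, write $|z^\alpha|:=\prod_j|z_j|^{\alpha_j}$ and
$$
D_\alpha:=\{z\in\mathbb C^n:|z^\alpha|<1\},\qquad \tilde D_\alpha:=\{z\in D_\alpha:z_1\cdots z_n\ne0\},\qquad q:=\min_j\alpha_j.
$$
If a positive multiple of $\alpha$ has integer entries, $\alpha$ is of *rational type*, and we may take its entries to be relatively prime integers. Otherwise it is of *irrational type*.

Let $w,z\in D_\alpha$, $X\in\mathbb C^n$ and $J:=\{j:w_j=0\}$. If $J=\emptyset$, put
$$
L:=\frac1q\sum_{j=1}^n\frac{\alpha_jX_j}{w_j}.
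$$
If $J\neq\emptyset$, put $r:=\sum_{j\in J}\alpha_j$, and define $\hat X$ by $\hat X_j:=X_j$ for $j\in J$ and $\hat X_j:=w_j$ for $j\notin J$.

The following are Theorems 2 and 3 of [PZ]. In both, the Lempert function for $w\in\tilde D_\alpha$, $z\notin\tilde D_\alpha$ is obtained by symmetry.

**Theorem 1.** *Let $\alpha_1,\dots,\alpha_n$ be relatively prime positive integers. Then*
$$
k_{D_\alpha}^*(w,z)=\min\{m(a,b):a^q=w^\alpha,\ b^q=z^\alpha\},
$$
$$
\tilde k_{D_\alpha}^*(w,z)=\begin{cases}k_{D_\alpha}^*(w,z),& w,z\in\tilde D_\alpha,\\ |z^\alpha|^{1/r},&J\ne\emptyset,\end{cases}
\qquad
\kappa_{D_\alpha}(w;X)=\begin{cases}\gamma_E(a;aL),&J=\emptyset,\\ |\hat X^\alpha|^{1/r},&J\ne\emptyset,\end{cases}
$$
*where in the last formula $a$ is any $q$-th root of $w^\alpha$.*

**Theorem 2.** *Let $\alpha$ be of irrational type. Then*
$$
k_{D_\alpha}^*(w,z)=m\big(|w^\alpha|^{1/q},|z^\alpha|^{1/q}\big),
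$$
$$
\tilde k_{D_\alpha}^*(w,z)=\begin{cases}k_{D_\alpha}^*(w,z),& w,z\in\tilde D_\alpha,\\ |z^\alpha|^{1/r},&J\ne\emptyset,\end{cases}
\qquad
\kappa_{D_\alpha}(w;X)=\begin{cases}\gamma_E\big(|w^\alpha|^{1/q};|w^\alpha|^{1/q}L\big),&J=\emptyset,\\ |\hat X^\alpha|^{1/r},&J\ne\emptyset,\end{cases}
$$
$$
g_{D_\alpha}(w,z)=\begin{cases}0,&J=\emptyset,\\ |z^\alpha|^{1/r},&J\ne\emptyset,\end{cases}
\qquad
A_{D_\alpha}(w;X)=\begin{cases}0,&J=\emptyset,\\ |\hat X^\alpha|^{1/r},&J\ne\emptyset.\end{cases}
$$

## 2. Auxiliary results

In this section $\alpha$ is of either type. Write $D:=D_\alpha$, $\tilde D:=\tilde D_\alpha$ and $\beta:=\alpha/q$. After a permutation of the coordinates,
$$
\beta_j\ge1\quad\text{for all }j,\qquad\beta_n=1.
$$
Products, quotients and exponentials of vectors are taken coordinatewise, and $e_n:=(0,\dots,0,1)$. Put
$$
\ell(\xi):=\sum_{j=1}^n\beta_j\xi_j,\qquad H:=\{\xi\in\mathbb C^n:\ell(\xi)=0\}.
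$$
For $\xi\in H$, multiplication by $e^\xi$ does not change $|z^\beta|$.

Let $P(z)\subset E$ be the set of values of the multivalued monomial $z^\beta$:
$$
P(z):=\{e^{\ell(\zeta)}:e^\zeta=z\}\quad\text{for }z\in\tilde D,\qquad P(z):=\{0\}\quad\text{for }z\in D\setminus\tilde D.
$$
Its elements have modulus $|z^\beta|$, and it is an orbit of the group of rotations
$$
G:=\{e^{2\pi i\ell(\nu)}:\nu\in\mathbb Z^n\}.
$$

**Lemma 3.** *For $w,z\in D$, $X\in\mathbb C^n$ and $\xi\in H$,*
$$
\tilde k_D^*(w,e^\xi z)=\tilde k_D^*(w,z),\qquad\kappa_D(w;X+\xi w)=\kappa_D(w;X).
$$

*Proof.* Let $\varphi\in\mathcal O(E,D)$, $\varphi(0)=w$ and $t>0$. The disc $\psi(\lambda):=e^{\lambda\xi/t}\varphi(\lambda)$ also lies in $D$. It satisfies $\psi(0)=w$, $t\psi'(0)=t\varphi'(0)+\xi w$ and, if $t<1$, $\psi(t)=e^\xi\varphi(t)$. This gives "$\le$" in both formulas, and $-\xi$ gives "$\ge$". ∎

The next lemma is the main step. It says that $\varphi^\beta$, although multivalued, obeys the Schwarz–Pick lemma.

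**Lemma 4.** *Let $\varphi\in\mathcal O(E,D)$.*

(a) *If $\varphi(\lambda)\in\tilde D$ and $f=e^{\ell(\log\varphi)}$ is a holomorphic branch of $\varphi^\beta$ near $\lambda$, then*
$$
\frac{|f'(\lambda)|}{1-|f(\lambda)|^2}\le\frac1{1-|\lambda|^2}.
$$

(b) *For every $t\in(0,1)$ there are $a\in P(\varphi(0))$ and $b\in P(\varphi(t))$ with $m(a,b)\le t$.*

*Proof.* (a) It suffices to treat $\varphi(\rho\,\cdot)$, where $\rho\uparrow1$ through radii of circles on which no $\varphi_j$ vanishes. So assume that $\varphi$ is holomorphic near $\bar E$ and $\varphi(\partial E)\subset\tilde D$.

Write $\varphi_j=B_je^{h_j}$, where $B_j$ is a finite Blaschke product (possibly $1$) and $h_j$ is holomorphic near $\bar E$. Put $B_0:=e^{\ell(h)}$ and $\beta_0:=1$. On $\partial E$ we have $|B_0|=|\varphi^\beta|<1$. Hence all of $B_0,\dots,B_n$ map $E$ into $\bar E$, and near $\lambda$
$$
|f|=\prod_{j=0}^n|B_j|^{\beta_j},\qquad\frac{f'}f=\sum_{j=0}^n\beta_j\frac{B_j'}{B_j}.
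$$
From now on all functions are evaluated at $\lambda$. Put
$$
s_j:=-\log|B_j|\ge0,\qquad s:=\sum_{j=0}^n\beta_js_j=-\log|f|>0.
$$
The Schwarz–Pick lemma gives
$$
(1-|\lambda|^2)\left|\frac{B_j'}{B_j}\right|\le\frac{1-|B_j|^2}{|B_j|}=2\sinh s_j.
$$
Since $\beta_j\ge1$, we have $s_j\le s$. Thus $\sinh s_j\le\frac{s_j}s\sinh s$, by the convexity of $\sinh$ on $[0,\infty)$. Summing, we obtain
$$
(1-|\lambda|^2)\left|\frac{f'}f\right|\le2\sum_{j=0}^n\beta_j\sinh s_j\le2\sinh s=\frac{1-|f|^2}{|f|}.
$$

(b) If some $\varphi_j\equiv0$, take $a=b=0$. Otherwise $\varphi_1\cdots\varphi_n$ has finitely many zeros in $[0,t]$. Put $f:=0$ at these zeros, and on each of the remaining intervals let $f$ be a continuous branch of $\varphi^\beta$. Then $f(x)\in P(\varphi(x))$ for all $x\in[0,t]$. The path $f$ is smooth off a finite set, and it is continuous because $|f|=|\varphi^\beta|$. By (a),
$$
p(f(0),f(t))\le\int_0^t\frac{|f'(x)|}{1-|f(x)|^2}\,dx\le\int_0^t\frac{dx}{1-x^2}=p(0,t).
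$$
Take $a=f(0)$ and $b=f(t)$. ∎

We can now compute the invariant functions, beginning with a base point on the axes.

**Lemma 5.** *If $J\ne\emptyset$, then*
$$
\tilde k_D^*(w,z)=g_D(w,z)=|z^\alpha|^{1/r},\qquad\kappa_D(w;X)=A_D(w;X)=|\hat X^\alpha|^{1/r}.
$$

*Proof.* Let $K$ be the complement of $J$, possibly empty, and split vectors as $z=(z_J,z_K)$. Then $w=(0,w_K)$ and $\hat X=(X_J,w_K)$. The function $u(z):=|z^\alpha|^{1/r}$ on $\mathbb C^n$ satisfies
$$
u(\lambda z_J,z_K)=|\lambda|\,u(z).\tag{2}
$$
Hence $u|_D$ is admissible at $w$, and (1) gives $u\le g_D(w,\cdot)\le\tilde k_D^*(w,\cdot)$. In particular, if $\varphi\in\mathcal O(E,D)$, $\varphi(0)=w$ and $t\varphi'(0)=X$, then $u(\varphi(\lambda))\le|\lambda|$. Dividing by $|\lambda|$ and letting $\lambda\to0$, we get $u(\hat X)\le t$. So $u(\hat X)\le\kappa_D(w;X)$.

Conversely, by (2) the linear disc $\lambda\mapsto(\lambda Y/t,w_K)$ lies in $D$ whenever $t>u(Y,w_K)$. Therefore
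$$
\kappa_D(w;(X_J,0))\le u(\hat X),\qquad\tilde k_D^*(w,z)\le u(z)\quad\text{if }z_K=w_K.
$$
As $J\ne\emptyset$, the part $\xi_K$ of a vector $\xi\in H$ can be prescribed freely. Lemma 3 with $\xi_K=-X_K/w_K$ gives $\kappa_D(w;X)\le u(\hat X)$. If $z\in\tilde D$, Lemma 3 with $e^{\xi_K}=w_K/z_K$ gives $\tilde k_D^*(w,z)\le u(e^\xi z)=u(z)$.

Suppose instead that $z_j=0$ for some $j$. Given $\varepsilon>0$, choose $\xi\in H$ with $\xi_i=\log\varepsilon$ for $i\ne j$, so that $e^\xi z=\varepsilon z$. The same can be done for $w$. By Lemma 3 and symmetry, $\tilde k_D^*(w,z)=\tilde k_D^*(\varepsilon w,\varepsilon z)$, and by (1) this tends to $0=u(z)$ as $\varepsilon\to0$.

Finally, $g_D(w,w+\lambda X)/|\lambda|=u(X_J,w_K+\lambda X_K)\to u(\hat X)$ as $\lambda\to0$, which is the formula for $A_D$. ∎

**Lemma 6.** *Put $d(w,z):=\inf\{m(a,b):a\in P(w),\ b\in P(z)\}$. Then $\tilde k_D^*=d$ on $\tilde D\times\tilde D$ and $k_D^*=d$ on $D\times D$. Moreover, $\kappa_D(w;X)=\gamma_E(a;aL)$ for $w\in\tilde D$ and $a\in P(w)$.*

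*Proof of the formula for $\tilde k_D^*$.* Lemma 4(b) gives $d\le\tilde k_D^*$ on all of $D\times D$. Conversely, let $w=e^\omega$ and $z=e^\zeta$ lie in $\tilde D$, and let $a=e^{\ell(\omega)}$, $b=e^{\ell(\zeta)}$. The linear disc
$$
\sigma(\lambda):=(w_1,\dots,w_{n-1},\lambda w_n/a)
$$
satisfies $|\sigma(\lambda)^\beta|=|\lambda|$, so it maps $E$ into $D$. We have $\sigma(a)=w$ and $\sigma(b)=e^{\omega+\ell(\zeta-\omega)e_n}$. Hence
$$
z=e^\xi\sigma(b),\qquad\text{where }\ \xi:=\zeta-\omega-\ell(\zeta-\omega)e_n\in H.\tag{3}
$$
By Lemma 3, $\tilde k_D^*(w,z)=\tilde k_D^*(\sigma(a),\sigma(b))\le m(a,b)$. ∎

*Proof of the formula for $k_D^*$.* The sets $P(z)$ are orbits of a group of isometries of $p$, so $\delta:=\tanh^{-1}d$ is a pseudodistance. Since $\delta\le\tilde k_D$, we get $\delta\le k_D\le\tilde k_D$, with equality on the dense set $\tilde D\times\tilde D$. Both $\delta$ and $k_D$ are continuous, by (1) and the triangle inequality. Hence $\delta=k_D$. ∎

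*Proof of the formula for $\kappa_D$.* Note that $L=\ell(X/w)$. Let $\varphi\in\mathcal O(E,D)$, $\varphi(0)=w$ and $t\varphi'(0)=X$. The branch $f$ of $\varphi^\beta$ with $f(0)=a$ satisfies $tf'(0)=aL$, so Lemma 4(a) gives $\gamma_E(a;aL)\le t$.

Conversely, with $\sigma$ as above,
$$
X=aL\,\sigma'(a)+\xi w,\qquad\text{where }\ \xi:=X/w-Le_n\in H.
$$
By Lemma 3, $\kappa_D(w;X)=\kappa_D(\sigma(a);aL\,\sigma'(a))\le\gamma_E(a;aL)$. ∎

It remains essentially to identify the sets $P(z)$.

## 3. The rational case – Proof of Theorem 1

Since the $\alpha_j$ are relatively prime, $\ell(\mathbb Z^n)=\frac1q\mathbb Z$. Thus $G$ is the group of $q$-th roots of unity. Every $b\in P(z)$ satisfies $b^q=z^\alpha$, so $P(z)$ is the set of all $q$-th roots of $z^\alpha$. Lemmas 5 and 6 now give all the formulas. ∎

## 4. The irrational case – Proof of Theorem 2

*Proof of the formulas for $\tilde k_D^*$, $k_D^*$ and $\kappa_D$.* Some $\beta_j$ is irrational, so $G$ is infinite and hence dense in the unit circle. Thus $P(z)$ is dense in the circle of radius $|z^\alpha|^{1/q}$ about $0$. The identity
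$$
1-m(a,b)^2=\frac{(1-|a|^2)(1-|b|^2)}{|1-\bar ab|^2}
$$
shows that $m(a,b)\ge m(|a|,|b|)$, with equality exactly when $\bar ab\ge0$. Consequently
$$
d(w,z)=m\big(|w^\alpha|^{1/q},|z^\alpha|^{1/q}\big).
$$
Since $\gamma_E(a;aL)=\gamma_E(|a|;|a|L)$, Lemmas 5 and 6 give the three formulas. ∎

*Proof of the formulas for $g_D$ and $A_D$.* By Lemma 5 we may assume that $w\in\tilde D$. Let $u$ be admissible at $w$. By (1) and the formula for $\tilde k_D^*$, it vanishes on the torus $\{|z_j|=|w_j|,\ j=1,\dots,n\}$. By the maximum principle, applied in one variable at a time, it vanishes on the polydisc $\{|z_j|\le|w_j|,\ j=1,\dots,n\}\subset D$. So the plurisubharmonic function $\log u$ equals $-\infty$ on a non-empty open set, and hence everywhere. Therefore $g_D(w,\cdot)\equiv0$ and $A_D(w;\cdot)\equiv0$. ∎

## 5. An application

A *geodesic* for $(w,z)$ is a disc that attains the infimum defining $\tilde k_D^*(w,z)$. The existence of bounded geodesics in the rational case, which is a step of the proof in [PZ], now follows from the formulas and their proof. The irrational case is settled at the same time.

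**Corollary 7.** *Let $w,z\in\tilde D_\alpha$ and $t:=\tilde k_{D_\alpha}^*(w,z)>0$. If $\alpha$ is of rational type, there is a bounded geodesic for $(w,z)$. If $\alpha$ is of irrational type, a geodesic exists if and only if $b/a>0$ for some $a\in P(w)$, $b\in P(z)$, and it can then be chosen bounded.*

*Proof.* If a geodesic exists, then by Lemma 4(b) the infimum defining $d(w,z)=t$ is attained. Conversely, suppose that $m(a,b)=t$ with $a\in P(w)$, $b\in P(z)$. Take an automorphism $\chi$ of $E$ with $\chi(0)=a$ and $\chi(t)=b$. With $\sigma$ and $\xi$ as in (3), the map $\lambda\mapsto e^{\lambda\xi/t}\sigma(\chi(\lambda))$ is a bounded geodesic.

In the rational case the infimum is taken over a finite set. In the irrational case, by Section 4, it is attained exactly when $\bar ab>0$ for some pair $a,b$. ∎
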